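\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator*{\argmin}{argmin}

\title{Sharp Sparsity Conditions for Confidence Regions\\
in High Dimensional Estimating Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study confidence intervals for one coordinate of a parameter defined by $d$ estimating equations, given $n\le d$ i.i.d.\ observations. Let $s$ be the sparsity of the parameter and $s_v$ that of the relevant row of the inverse Jacobian. The theory of Neykov, Ning, Liu and Liu requires $\max(s,s_v)\log d=o(\sqrt n)$. We construct an estimator whose error is of order
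\[
n^{-1/2}+\{\min(s,s_v)+\kappa s\}\log d/n,
\]
where $\kappa$ is the Lipschitz constant of the population Jacobian. The estimator is asymptotically normal whenever the second term is negligible, and the rate is minimax optimal. Thus either vector may be fully dense for linear equations, and the inverse Jacobian may be fully dense for nonlinear ones. Only unconditional moment restrictions are used, and for strongly monotone equations $2+\delta$ moments suffice. The main tool is a sequential calibration which makes the population equations hold in sup norm even when their root cannot be estimated. We also show that logistic regression requires $s\log d=O(\sqrt n)$ even if the Fisher information is a multiple of the identity.
\end{abstract}

\section{Introduction}

Suppose that $Z_1,\dots,Z_n$ are independent copies of $Z$, and that $\beta^*\in\R^d$ is a root of $E_t(\beta):=\E h(Z,\beta)$, where $h(z,\cdot):\R^d\to\R^d$ is known and continuously differentiable. Write $H=\partial h/\partial\beta$, $E_T(\beta)=\E H(Z,\beta)$ and $A=E_T(\beta^*)$. We partition $\beta=(\theta,\gamma^\top)^\top$ and seek a confidence interval for the scalar $\theta^*$ when $d\ge n$. In fixed dimension the Z-estimator of $\theta^*$ has influence function $-v^{*\top}h(Z,\beta^*)$, where $v^*$ solves $A^\top v^*=e_1$.

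Neykov, Ning, Liu and Liu \cite{NNLL} carried this expansion over to high dimensions. With $\PP_n$ denoting a sample average, they compute
\begin{equation}\label{dantzig}
\begin{split}
\hat\beta&=\argmin\{\|\beta\|_1:\|\PP_n h(\cdot,\beta)\|_\infty\le\lambda_1\},\\
\hat v&=\argmin\{\|v\|_1:\|\PP_n H(\cdot,\hat\beta)^\top v-e_1\|_\infty\le\lambda_2\},
\end{split}
\end{equation}
and solve the equations, projected on $\hat v$, for $\theta$. Their main theorem gives asymptotic normality provided that the $\ell_1$ errors of both $\hat\beta$ and $\hat v$ are small. If $\beta^*$ and $v^*$ have $s$ and $s_v$ nonzero entries and $\|v^*\|_1$ is bounded, their scaling assumption amounts to
\begin{equation}\label{old}
\max(s,s_v)\log d=o(\sqrt n).
\end{equation}
The goal of this paper is to find the condition that is actually needed. It is
\begin{equation}\label{new}
\{\min(s,s_v)+\kappa s\}\log d=o(\sqrt n),
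\end{equation}
where $\kappa$ is the Lipschitz constant of $E_T$. No bound on an $\ell_1$ norm is required.

\subsection{Examples}

The first three examples are taken from \cite{NNLL}. They are linear in $\beta$, so $\kappa=0$.

\medskip\noindent\textbf{Linear and Instrumental Variables Regression.}
Here $h=W(X^\top\beta-Y)$, with instruments $W\in\R^d$. The choice $W=X$ gives least squares, and the regression function need not be linear.

\medskip\noindent\textbf{Graphical Models.}
Let $X$ be centered with precision matrix $\Omega$, and let $h=XX^\top\beta-e_j$. Then $\theta^*=\Omega_{1j}$, and $s-1$ and $s_v-1$ are the degrees of nodes $j$ and $1$.

\medskip\noindent\textbf{Discriminant Analysis.}
Let $X,X'$ come from one population and $Y$ from another, independently and with a common covariance $\Sigma$. The discriminant direction $\Sigma^{-1}(\E X-\E Y)$ corresponds to $h=\frac12(X-X')(X-X')^\top\beta-(X-Y)$.

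\medskip\noindent\textbf{Logistic Regression.}
Here $h=X\{\varsigma(X^\top\beta)-Y\}$ with $\varsigma(t)=1/(1+e^{-t})$, and $\kappa$ is of order one.

\subsection{Related Methods}

Debiasing originates in \cite{ZZ,vdG,JM14}. The general frameworks \cite{NNLL,NL,BCCHK} assume that both $\beta^*$ and $v^*$ are sparse or approximately sparse. For bilinear scores, cross-fitting \cite{DML} weakens \eqref{old} to $ss_v\log^2d=o(n)$. Second order orthogonality \cite{CST} can reduce the remainder further, given an estimate of the inverse Gram matrix with bounded row sums.

More is known for regression. In the linear model, sparsity of $v^*$ \cite{JM14} or of $\beta^*$ \cite{BFZ} can be dropped, and $\min(s,s_v)\log d/n$ is a lower bound on the error \cite{CG,JM18}. For Gaussian design and noise, Bellec and Zhang \cite{BZ} obtain efficient inference when $\min(s,s_v)\log d=o(\sqrt n)$ and $\max(s,s_v)\log d=o(n)$. For linear functionals of a regression, a condition on the minimum appears in \cite{CNS} under bounded $\ell_1$ norms, and \cite{BCNZ} treats a regression coefficient when either vector is approximately sparse. For correctly specified binary regression, \cite{CGM} obtains the rate $n^{-1/2}+s\log d/n$, up to logarithmic factors, over a class that leaves $v^*$ unrestricted. Voltarelli and Oliveira \cite{VO} allow heavy tails in least squares. They lose a power of $n$ in the sparsity conditions, and under misspecification they need both vectors to be sparse.

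The closest result is that of Liu, Wang and Wang \cite{LWW}, from whom we take the plan of calibrating both nuisance estimates. For treatment effects and the partially linear model they need only one sparse nuisance, without knowing which, and the other may be arbitrary. The sparse nuisance must be a correctly specified conditional mean. As in \cite{JM14,CGM}, this allows weights to be fitted to the covariates while the residuals remain conditionally centered. A general estimating equation offers nothing to condition on, and a different construction is needed.

Our construction is an instance of Blackwell approachability \cite{Bl} with an exponential potential \cite{CL}. Related ideas appear in online multicalibration \cite{GJNPR} and gradient equilibrium \cite{AJT,LHJT}. Predictable debiasing weights are used in \cite{DJM}, under an $\ell_1$ constraint. What is new here is a sparse response rule, which controls the $\ell_1$ norm of the correction together with the sup norm of the residual.

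\subsection{Contributions}

First, we show that any pilot solution of a well-posed linear moment equation can be corrected so that the population equation holds up to $\sqrt{\log d/n}$ in sup norm. The correction does not worsen the order of the $\ell_1$ and $\ell_2$ error bounds of a sparse pilot (Theorem \ref{thm:cal}).

Second, we prove asymptotic normality under \eqref{new}, for an estimator that does not use $s$, $s_v$ or $\kappa$ (Theorems \ref{thm:main} and \ref{thm:sparse}). If also $\max(s,s_v)\log d=o(n)$, a cross-fitted version has the classical influence function. This extends the sparsity range of \cite{BZ} from Gaussian regression to general linear estimating equations. To our knowledge, validity with one fully dense vector is new for general estimating equations. It is also new for regression with many endogenous variables, non-Gaussian precision matrices and arbitrarily misspecified least squares.

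Third, we prove a matching lower bound (Theorem \ref{thm:lower}). Its new part is the term $\kappa s$, which remains even when $v^*$ has a single nonzero entry, and which occurs in logistic regression.

\subsection{Organization of the Paper}

Section \ref{sec:gen} contains the procedure and its theory, and Section \ref{sec:ex} returns to the examples. Section \ref{sec:disc} discusses limitations. The proofs are in the appendices.

\subsection{Notation}

For $x\in\R^d$, the vector $[x]_m$ keeps the $m$ entries of largest modulus, with ties broken by index, and sets the rest to zero. If $m\ge d$ then $[x]_m=x$. Note that $\|[x]_m\|_2$ is the maximum of $y^\top x$ over $m$-sparse unit vectors $y$, so it is a norm. Discarded entries are at most $\|x\|_1/m$ in modulus, and hence
\begin{equation}\label{tail}
\|x-[x]_m\|_2\le\|x\|_1/\sqrt m.
\end{equation}
The map $\clip_t$ truncates each coordinate to $[-t,t]$. For matrices, $\|\cdot\|_2$ is the operator norm.

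The law of $Z$ may change with $n$, so all limits are uniform over classes on which the assumptions hold uniformly. Throughout, $d\ge n\to\infty$ and $\log d=o(n)$. The constants $q>2$, $K\ge1$, $\mu\in(0,1/2]$, $L\in\mathbb N$ and $R\ge1/\mu$ are fixed. The symbol $\lesssim$ hides factors that depend only on these and on fixed tuning constants. For simplicity $n_0=n/6$ is an integer. We put
\[
\lambda=\sqrt{\log d/n_0},\qquad \cE(u)=\lambda\|u\|_1+\|u\|_2^2,
\]
and note that $\cE(u+u')\le2\cE(u)+2\cE(u')$. From now on $s,s_v\ge1$ are any numbers with
\[
\textstyle\sum_j\min(1,|\beta^*_j|/\lambda)\le s,\qquad \sum_j\min(1,|v^*_j|/\lambda)\le s_v .
\]
This is the capped $\ell_1$ sparsity of \cite{ZZ}. Bounds on the numbers of nonzero entries are admissible.

\section{High Dimensional Estimating Equations}\label{sec:gen}

Divide the sample into folds $I_1,I_2,I_3$ of size $n_0$ and a fold $I_4$ of size $n/2$. We first describe the calibration routine, which runs on $I_3$, relabeled as $\{1,\dots,n_0\}$.

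Its inputs are an $\R^d$-valued function $g(z,u)$, affine in $u\in\R^d$, and a $d\times d$ matrix $B$ called the guide. It has tuning constants $c_0\in(0,1]$ and $c_1,c_2\ge1$. Let $\bar m$ be the largest power of two with $L\bar m\lambda^2\le c_0$. With the convention $0/0=0$, put
\[
\rho_m=c_1\sqrt m\,\lambda,\qquad w_m(p)=\frac{[B^\top p]_{Lm}}{\|[B^\top p]_{Lm}\|_2}.
\]
For each level $m\in\{1,2,4,\dots,\bar m\}$, start from $S_0=0\in\R^d$ and compute, for $i=1,\dots,n_0$,
\begin{equation}\label{alg}
p_{ij}=\frac{\sinh(\lambda S_{i-1,j})}{\sum_{l}\cosh(\lambda S_{i-1,l})},\qquad
u_i=-\rho_m w_m([p_i]_m),\qquad
S_i=S_{i-1}+\clip_{1/\lambda}g(Z_i,u_i).
\end{equation}
Accept the level if $\|S_{n_0}\|_\infty\le c_2n_0\lambda$. The output is $\bar u=n_0^{-1}\sum_iu_i$ at the smallest accepted level, or $\bar u=0$ if no level is accepted.

The estimator is built in four steps.
\begin{enumerate}
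\item On $I_1$, compute pilot estimates $\hat\beta$ and $\hat v$. Write $A_0=E_T(\hat\beta)$.
\item On $I_2$, compute a guide $B$ as in Lemma \ref{lem:guide}. For strongly monotone equations $B=I$.
\item On $I_3$, calibrate $h(z,\hat\beta)+H(z,\hat\beta)u$ with guide $B$, and add the output to $\hat\beta$ to get $\bar\beta$. Calibrate $H(z,\hat\beta)^\top(\hat v+u)-e_1$ with guide $B^\top$, and add the output to $\hat v$ to get $\bar v$.
\item On $I_4$, let $\psi_i=\bar v^\top h(Z_i,\bar\beta)$, let $\hat\sigma^2$ be the sample variance of the $\psi_i$, and set
\[
\tilde\theta=\bar\beta_1-\frac2n\sum_{i\in I_4}\psi_i,\qquad
\hat U_n=\frac{\sqrt{n/2}\,(\tilde\theta-\theta^*)}{\hat\sigma}.
\]
\end{enumerate}

\subsection{A General Theoretical Framework}

\subsubsection{Motivation and Informal Description}

Suppose that $h$ is affine in $\beta$. Given the first three folds, the bias of $\tilde\theta$ is $-(\bar v-v^*)^\top A(\bar\beta-\beta^*)$. If
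\begin{equation}\label{want}
\|A(\bar\beta-\beta^*)\|_\infty\lesssim\lambda\quad\text{and}\quad\|A^\top(\bar v-v^*)\|_\infty\lesssim\lambda,
\end{equation}
then H\"older's inequality can be applied from either side, and the bias is at most of order $\lambda$ times the smaller $\ell_1$ error. The programs \eqref{dantzig} give \eqref{want} only for the sample Jacobian. The usual passage to $A$ costs $\lambda$ times the $\ell_1$ error, which is too much for a dense vector.

In \eqref{alg}, each $u_i$ is chosen before $Z_i$ is seen. The sample and population residuals therefore differ by a martingale, whose size depends only on $\|u_i\|_2$. The vector $p_i$ weights the coordinates where the accumulated residual is largest, and $u_i$ pushes against them. Since $\|p_i\|_1\le1$, ignoring all but $m$ of its coordinates costs only $\rho_m/\sqrt m\asymp\lambda$. So $u_i$ can be sparse, which keeps $\|\bar u\|_1$ small when the pilot is good.

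\subsubsection{Main Results}

Say that $B$ \emph{guides} a matrix $M$ if $p^\top Mw_m(p)\ge(\mu/4)\|p\|_2$ for all $m\le\bar m$ and all $m$-sparse $p$.

\begin{theorem}[Calibration]\label{thm:cal}
Let $\E g(Z,u)=M(u-u^*)$, and let $B$ be a fixed matrix that guides $M$. Suppose that, for a constant $K'\ge1$,
\[
\|M\|_2\le K',\qquad\|u^*\|_2\le K',\qquad\|g_j(Z,u)\|_{L^2}\le K'(1+\|u\|_2)\quad\text{for all }j,u.
\]
Fix $c_0$, and take $c_1$ and then $c_2$ sufficiently large. For large $n$, with probability at least $1-4d^{-2}$,
\[
\|M(\bar u-u^*)\|_\infty\lesssim\lambda\qquad\text{and}\qquad\cE(\bar u)\lesssim\lambda^2+\|u^*\|_2^2,
\]
where the constants may depend on $K'$.
\end{theorem}

No sparsity of $u^*$ is assumed. To apply the theorem we need the following conditions.

\begin{assumption}[Moments]\label{a:mom}
For all unit vectors $x,y$ and all $\beta$, the variables $x^\top h(Z,\beta^*)$ and $x^\top H(Z,\beta)y$ have $L^q$ norm at most $K$.
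\end{assumption}

We say that the equations have \emph{light tails} if these variables also have $\psi_1$ (sub-exponential) norm at most $K$.

\begin{assumption}[Curvature]\label{a:curv}
For all $\beta,\beta'$, we have $\|E_T(\beta)-E_T(\beta')\|_2\le\kappa\|\beta-\beta'\|_2$. The number $\kappa\in[0,K]$ may depend on $n$.
\end{assumption}

\begin{assumption}[Sparse Invertibility]\label{a:inv}
For $M\in\{A,A^\top\}$, all $m\ge1$ and all $m$-sparse $u$, we have $\|[Mu]_{Lm}\|_2\ge\mu\|u\|_2$.
\end{assumption}

This is a sparse singular value condition of the kind used in \cite{BCHN}. It implies $\|A^{-1}\|_2\le1/\mu$, so $\|v^*\|_2\le R$. It holds with $L=1$ if $A+A^\top\succeq2\mu I$, because then $u^\top Mu\ge\mu\|u\|_2^2$. This covers every well-conditioned covariance matrix or Hessian. By \eqref{tail}, it also holds for large $L$ if $\|A^{-1}\|_2\le1/(2\mu)$ and $A$ has bounded absolute row and column sums.

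\begin{assumption}[Pilots]\label{a:pilot}
With probability tending to one, $\|\hat\beta-\beta^*\|_2\le2R$, $\|\hat v-v^*\|_2\le2R$ and $\kappa\|\hat\beta-\beta^*\|_2\le\mu/2$.
\end{assumption}

Consistency is not required, and $\hat v=0$ is allowed. To construct a guide, take for each support of size $L\bar m$ a $1/4$-net of its unit sphere with at most $9^{L\bar m}$ points. Let $\cN$ be the union of these nets.

\begin{lemma}[Guides]\label{lem:guide}
Let Assumptions \ref{a:mom}--\ref{a:pilot} hold, and let $c_0$ be sufficiently small. In each of the following cases, with probability tending to one, $B$ guides $A_0$ and $B^\top$ guides $A_0^\top$.
\begin{enumerate}
\item[(i)] $A+A^\top\succeq2\mu I$, and $B=I$.
\item[(ii)] The tails are light, and $B=n_0^{-1}\sum_{i\in I_2}H(Z_i,\hat\beta)$.
\item[(iii)] $B$ minimizes $\max_{x,y\in\cN}|x^\top By-n_0^{-1}\sum_{i\in I_2}\clip_{64K^2/\mu}(x^\top H(Z_i,\hat\beta)y)|$.
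\end{enumerate}
\end{lemma}

Case (iii) needs no further assumption, but it is not computationally efficient. Our last condition is used only for studentization.

\begin{assumption}[Nondegeneracy]\label{a:var}
$\Var\{v^\top h(Z,\beta)\}\ge\mu^2$ whenever $\|E_t(\beta)\|_\infty\le\mu$ and $\|A^\top v-e_1\|_\infty\le\mu$.
\end{assumption}

From now on $B$ is as in Lemma \ref{lem:guide}, $c_0$ is small, and $c_1$ and then $c_2$ are large, depending only on $K,\mu,L,R$. Define
\[
r_n=\lambda^2+\min\{\cE(\hat\beta-\beta^*),\ \cE(\hat v-v^*)\}+\kappa\|\hat\beta-\beta^*\|_2^2 .
\]

\begin{theorem}[Asymptotic Normality]\label{thm:main}
Let Assumptions \ref{a:mom}--\ref{a:pilot} hold.
\begin{enumerate}
\item[(i)] We have $\tilde\theta-\theta^*=O_p(n^{-1/2}+r_n)$.
\item[(ii)] If Assumption \ref{a:var} holds and $\sqrt n\,r_n=o_p(1)$, then
\begin{equation}\label{clt}
\sup_{t\in\R}|\PP(\hat U_n\le t)-\Phi(t)|\to0 ,
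\end{equation}
where $\Phi$ is the standard normal distribution function.
\item[(iii)] Suppose in addition that $\|\hat\beta-\beta^*\|_2+\|\hat v-v^*\|_2=o_p(1)$. Let $\tilde\theta'$ be computed with the two halves of the sample exchanged. Then $\hat\sigma^2=\Var\{v^{*\top}h(Z,\beta^*)\}+o_p(1)$ and
\[
\frac{\tilde\theta+\tilde\theta'}2-\theta^*=-\frac1n\sum_{i=1}^nv^{*\top}h(Z_i,\beta^*)+o_p(n^{-1/2}).
\]
\end{enumerate}
\end{theorem}

Under \eqref{clt}, the interval $\tilde\theta\pm\Phi^{-1}(1-\alpha/2)\hat\sigma\sqrt{2/n}$ has asymptotic coverage $1-\alpha$. The scaling assumption of \cite{NNLL} involves the sum of the two pilot errors, whereas $r_n$ involves their minimum. The next result supplies the pilots.

\begin{theorem}[Sparsity Conditions]\label{thm:sparse}
Let Assumptions \ref{a:mom}--\ref{a:inv} hold, with $\|\beta^*\|_2\le R$ and $\kappa s\log d=o(n)$. Suppose that either
\begin{enumerate}
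\item[(a)] $h$ is affine in $\beta$ and the tails are light, or
\item[(b)] the equations are strongly monotone: $E_T(\beta)+E_T(\beta)^\top\succeq2\mu I$ whenever $\|\beta\|_2\le R$.
\end{enumerate}
Then the pilots and the guide can be chosen, without using $s$, $s_v$ or $\kappa$, so that $\tilde\theta$ is computable in polynomial time and
\[
\tilde\theta-\theta^*=O_p(\delta_n),\qquad\delta_n:=\frac1{\sqrt n}+\{\min(s,s_v)+\kappa s\}\frac{\log d}n .
\]
Under Assumption \ref{a:var} and condition \eqref{new}, the limit \eqref{clt} holds. If also $\max(s,s_v)\log d=o(n)$, so does the conclusion of Theorem \ref{thm:main}(iii).
\end{theorem}

None of the terms in $\delta_n$ can be removed.

\begin{theorem}[Lower Bounds]\label{thm:lower}
Fix $\zeta\in(0,1/2)$. Let $s,s_v\ge2$ be integers with $s\le d^{1/2-\zeta}$ and $s\log d\le n$, and let $\kappa\in[0,1]$. There is $c=c(\zeta)>0$ such that the following hold for large $n$, with infima taken over all estimators.
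\begin{enumerate}
\item[(i)] There are a function $h$ and a family of laws satisfying Assumptions \ref{a:mom}--\ref{a:inv} and \ref{a:var}, condition (b) and $\|\beta^*\|_2\le R$, with absolute constants $q,K,\mu,L,R$ and with $\|\beta^*\|_0\le s$, $\|v^*\|_0\le s_v$, over which
\[
\inf_{\hat\theta}\sup\PP(|\hat\theta-\theta^*|\ge c\,\delta_n)\ge1/4 .
\]
\item[(ii)] There is a family of correctly specified logistic regressions, with uniformly sub-Gaussian designs, $\|\beta^*\|_0\le s$, $\|\beta^*\|_2\le1$ and Fisher information of the form $tI$ with $t\in[1/5,1/4]$, over which
\[
\inf_{\hat\theta}\sup\PP(|\hat\theta-\theta^*|\ge c\,s\log d/n)\ge1/4 .
\]
\end{enumerate}
\end{theorem}

Apply (i) to the midpoint of an interval. It follows that uniformly valid $95\%$ intervals of length $O_p(n^{-1/2})$ do not exist in this range when $\{\min(s,s_v)+\kappa s\}\log d/\sqrt n\to\infty$.

\section{Implications of the General Theoretical Framework}\label{sec:ex}

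In this section $\|\beta^*\|_2$ is bounded. A random vector $X$ has \emph{bounded moments} if $\|x^\top X\|_{L^{2q}}$ is bounded uniformly over unit vectors $x$. Thus slightly more than four moments suffice.

\subsection{Linear Model and Instrumental Variables Regression}

\begin{corollary}\label{cor:iv}
Let $X$, $W$ and $Y-X^\top\beta^*$ have bounded moments, and let $\lambda_{\min}(\E WW^\top)$ and $\Var(Y\mid X,W)$ be bounded away from zero. Suppose either that $A=\E WX^\top$ satisfies $A+A^\top\succeq2\mu I$, or that Assumption \ref{a:inv} holds and $X$, $W$, $Y-X^\top\beta^*$ are uniformly sub-Gaussian. If $\min(s,s_v)\log d=o(\sqrt n)$, then \eqref{clt} holds.
\end{corollary}

For $W=X$ the first alternative is automatic. For well-conditioned designs, neither heavy tails nor misspecification changes the sparsity threshold; compare \cite{VO}.

\subsection{Graphical Models}

\begin{corollary}\label{cor:gm}
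Let $X$ have bounded moments, let $\lambda_{\min}(\E XX^\top)\gtrsim1$, and let $\Var(x^\top XX^\top y)\gtrsim1$ for all unit vectors $x,y$. If $\min(s,s_v)\log d=o(\sqrt n)$, then \eqref{clt} holds for $\theta^*=\Omega_{1j}$.
\end{corollary}

The variance condition holds for Gaussian $X$ by Isserlis' formula. An edge can therefore be tested as soon as one of its endpoints has small degree. The other may be adjacent to every node.

\subsection{Sparse Linear Discriminant Analysis}

\begin{corollary}\label{cor:lda}
Let $X-\E X$ and $Y-\E Y$ have bounded moments, and let $\lambda_{\min}(\Sigma)\gtrsim1$. If $\min(s,s_v)\log d=o(\sqrt n)$, then \eqref{clt} holds.
\end{corollary}

\subsection{Logistic Regression}

\begin{corollary}\label{cor:log}
Let $\PP(Y=1\mid X)=\varsigma(X^\top\beta^*)$, where $X$ has bounded moments and $\lambda_{\min}(\E XX^\top)\gtrsim1$. If $s\log d=o(n)$, then $\tilde\theta-\theta^*=O_p(n^{-1/2}+s\log d/n)$. If $s\log d=o(\sqrt n)$, then \eqref{clt} holds.
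\end{corollary}

By Theorem \ref{thm:lower}(ii), this rate does not improve when $A$ is known to be diagonal. In least squares, a diagonal $A$ gives root-$n$ inference for every $s$, provided that $\log d=o(\sqrt n)$.

\section{Discussion}\label{sec:disc}

The improvement over \cite{NNLL} lies in the scaling condition, and the two sets of regularity conditions are not nested. We assume independent observations, so their autoregressive and rank-based examples are not covered. We need far fewer moments, but we need them in every direction, which bounds the spectrum of $A$. Assumption \ref{a:inv} also differs from the sensitivity condition that they use for instrumental variables.

As in \cite{NNLL}, the tuning constants depend on the constants in the assumptions. We have not studied how to choose them in practice. When one vector is fully dense, our interval averages over half of the sample and we make no efficiency claim. The smallest attainable variance in that regime remains to be found.

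\appendix

\section{Proofs of the General Theory}

We begin with a martingale form of a standard truncation bound; see \cite{Cat}. Here $\E_{i-1}$ denotes conditional expectation given the past.

\begin{lemma}\label{lem:clip}
Let $X_1,\dots,X_k$ be adapted real variables with $\E_{i-1}X_i^2\le V^2$. Put $t=\sqrt{\log d/k}$ and $\xi_i=\clip_{1/t}X_i$. Then $|\E_{i-1}(\xi_i-X_i)|\le tV^2$, and
\[
\PP\Big(\Big|\frac1k\sum_{i=1}^k(\xi_i-\E_{i-1}X_i)\Big|>(2V^2+4)t\Big)\le2d^{-4}.
\]
\end{lemma}

\begin{proof}
The first claim follows from $|\xi_i-X_i|\le tX_i^2$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we get $\E_{i-1}e^{\pm t\xi_i}\le\exp(\pm t\E_{i-1}X_i+2t^2V^2)$. Hence $\exp\{\pm t\sum_i(\xi_i-\E_{i-1}X_i)\}$ has mean at most $d^{2V^2}$. Apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cal}]
At every level $u_i$ is predictable and $\|u_i\|_2\le\rho_m\le c_1$. So $\E_{i-1}g_j(Z_i,u_i)^2\le V^2$ with $V=K'(1+c_1)$. Let $\bar u^{(m)}$ be the average of the $u_i$ at level $m$.

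\emph{Step 1: accepted levels have small residuals.}
Apply Lemma \ref{lem:clip} to each of the $d$ coordinates at each of the at most $d$ levels. With probability at least $1-2d^{-2}$, every level satisfies
\[
\|S_{n_0}/n_0-M(\bar u^{(m)}-u^*)\|_\infty\le(2V^2+4)\lambda .
\]
On this event $\|M(\bar u^{(m)}-u^*)\|_\infty\le(c_2+2V^2+4)\lambda$ for every accepted $m$.

\emph{Step 2: a suitable level is accepted.}
Let $m_*$ be the smallest level with $\rho_m\ge(4K'/\mu)\|u^*\|_2$. It exists for large $c_1$, because $\rho_{\bar m}\ge c_1\sqrt{c_0/(2L)}$. By minimality,
\begin{equation}\label{rhostar}
\rho_{m_*}\le c_1\lambda+\sqrt2\,(4K'/\mu)\|u^*\|_2 .
\end{equation}
Consider the run with $m=m_*$, and write $\tilde p_i=[p_i]_m$. We have $\|p_i\|_1\le1$, so $\|p_i-\tilde p_i\|_2\le m^{-1/2}$ by \eqref{tail}. Since $B$ guides $M$,
\begin{align*}
p_i^\top M(u_i-u^*)&=\tilde p_i^\top Mu_i-\tilde p_i^\top Mu^*+(p_i-\tilde p_i)^\top M(u_i-u^*)\\
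&\le\big(-\rho_m\mu/4+K'\|u^*\|_2\big)\|\tilde p_i\|_2+K'(\rho_m+\|u^*\|_2)/\sqrt m\ \le\ 2K'c_1\lambda .
\end{align*}
Let $\xi_i=S_i-S_{i-1}$. The first claim of Lemma \ref{lem:clip} now gives $p_i^\top\E_{i-1}\xi_i\le(2K'c_1+V^2)\lambda$.

Put $\Psi_i=\sum_j\cosh(\lambda S_{ij})$. For $|y|\le1$, the bounds $e^{\pm y}\le1\pm y+y^2$ give $\cosh(x+y)\le(1+y^2)\cosh x+y\sinh x$. Taking $y=\lambda\xi_{ij}$ and summing over $j$, we obtain
\[
\E_{i-1}\Psi_i\le\Psi_{i-1}\big(1+\lambda^2V^2+\lambda p_i^\top\E_{i-1}\xi_i\big)\le\Psi_{i-1}\exp\{(2K'c_1+2V^2)\lambda^2\}.
\]
As $\Psi_0=d$ and $n_0\lambda^2=\log d$, it follows that $\E\Psi_{n_0}\le d^{1+2K'c_1+2V^2}$. If $m_*$ is not accepted, then $\Psi_{n_0}\ge d^{c_2}/2$. For $c_2\ge2K'c_1+2V^2+3$ this has probability at most $2d^{-2}$.

\emph{Step 3: the output.}
With probability at least $1-4d^{-2}$, Step 1 applies and the selected level is at most $m_*$. Then $\bar u$ is an average of $Lm_*$-sparse vectors of norm at most $\rho_{m_*}$. Hence $\|\bar u\|_2\le\rho_{m_*}$ and
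\[
\lambda\|\bar u\|_1\le\lambda\sqrt{Lm_*}\,\rho_{m_*}=\sqrt L\,\rho_{m_*}^2/c_1 .
\]
Together with \eqref{rhostar}, this bounds $\cE(\bar u)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:guide}]
Condition on $I_1$ and work on the event of Assumption \ref{a:pilot}, where $\|A_0-A\|_2\le\mu/2$. In case (i), $w_m(p)=p/\|p\|_2$ and $p^\top A_0p\ge(\mu/2)\|p\|_2^2$, which suffices.

In the other cases we show that, with probability tending to one,
\begin{equation}\label{close}
|x^\top(B-A_0)y|\le\mu/8\quad\text{for all $L\bar m$-sparse unit vectors }x,y .
\end{equation}
By the usual approximation argument for $1/4$-nets, it is enough to prove the bound $\mu/16$ on $\cN\times\cN$. For $d\ge9$ this set has at most $(9d)^{2L\bar m}\le e^{4c_0n_0}$ elements.

In case (ii), Bernstein's inequality shows that a given pair fails with probability at most $2e^{-cn_0}$, where $c=c(K,\mu)>0$. In case (iii), clipping changes the mean by at most $\mu/64$. By Hoeffding's inequality, the clipped average is then within $\mu/32$ of $x^\top A_0y$ except with probability $2e^{-cn_0}$. If this holds for all pairs, the minimizer $B$ is within $\mu/32$ of the averages, and so within $\mu/16$ of $A_0$, on $\cN\times\cN$. In both cases a union bound gives \eqref{close} for $c_0<c/4$.

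Now let $p$ be $m$-sparse with $m\le\bar m$. Assumption \ref{a:inv} gives $\|[A_0^\top p]_{Lm}\|_2\ge(\mu/2)\|p\|_2$. Using \eqref{close} twice,
\[
p^\top A_0w_m(p)\ge\|[B^\top p]_{Lm}\|_2-\frac\mu8\|p\|_2\ge\|[A_0^\top p]_{Lm}\|_2-\frac\mu4\|p\|_2\ge\frac\mu4\|p\|_2 .
\]
The same argument applies to the transposes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Integrating $H$ along a segment and using Assumption \ref{a:mom}, we have for unit $x$
\begin{equation}\label{lip}
\|x^\top\{h(Z,\beta)-h(Z,\beta')\}\|_{L^q}\le K\|\beta-\beta'\|_2,\qquad\|E_T(\beta)\|_2\le K .
\end{equation}
Put $\epsilon=\|\hat\beta-\beta^*\|_2$ and $\epsilon'=\|\hat v-v^*\|_2$. Work on the events of Assumption \ref{a:pilot} and Lemma \ref{lem:guide}. There $\|A_0^{-1}\|_2\le2/\mu$.

\emph{Step 1: linearization.}
Define $\beta^\circ=\hat\beta-A_0^{-1}E_t(\hat\beta)$ and $v^\circ=(A_0^\top)^{-1}e_1$. By Assumption \ref{a:curv},
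\begin{equation}\label{taylor}
\|E_t(\beta)-A_0(\beta-\beta^\circ)\|_2\le\frac\kappa2\|\beta-\hat\beta\|_2^2\quad\text{for all }\beta .
\end{equation}
Take $\beta=\beta^*$, and note that $A_0^\top(v^\circ-v^*)=(A-A_0)^\top v^*$. This gives
\begin{equation}\label{shift}
\|\beta^\circ-\beta^*\|_2\lesssim\kappa\epsilon^2\lesssim\epsilon,\qquad\|v^\circ-v^*\|_2\lesssim\kappa\epsilon .
\end{equation}

\emph{Step 2: calibration.}
Given $I_1$ and $I_2$, the two calibrated functions satisfy the hypotheses of Theorem \ref{thm:cal}, with $(M,u^*)=(A_0,\beta^\circ-\hat\beta)$ and $(M,u^*)=(A_0^\top,v^\circ-\hat v)$. By \eqref{lip} and \eqref{shift}, $K'$ depends only on $K,\mu,R$. Hence, with probability tending to one,
\begin{gather}
\|A_0(\bar\beta-\beta^\circ)\|_\infty+\|A_0^\top(\bar v-v^\circ)\|_\infty\lesssim\lambda,\label{res}\\
\cE(\bar\beta-\hat\beta)\lesssim\lambda^2+\epsilon^2,\qquad\cE(\bar v-\hat v)\lesssim\lambda^2+\epsilon'^2+\kappa^2\epsilon^2 .\label{size}
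\end{gather}
We work on this event from now on. In particular $\|\bar\beta-\beta^*\|_2\lesssim\lambda+\epsilon$ and $\|\bar v-v^*\|_2\lesssim\lambda+\epsilon'+\kappa\epsilon$, and both are bounded.

\emph{Step 3: the bias.}
Let $\cD$ denote the data in $I_1\cup I_2\cup I_3$. Then
\begin{equation}\label{decomp}
\tilde\theta-\theta^*=-\frac2n\sum_{i\in I_4}\{\psi_i-\E(\psi_i\mid\cD)\}+b_n,\qquad b_n=\bar\beta_1-\theta^*-\bar v^\top E_t(\bar\beta).
\end{equation}
Put $D=(\bar v-v^\circ)^\top A_0(\bar\beta-\beta^\circ)$. Since $v^{\circ\top}A_0=e_1^\top$,
\[
b_n=-D+(\beta_1^\circ-\theta^*)-\bar v^\top\{E_t(\bar\beta)-A_0(\bar\beta-\beta^\circ)\}.
\]
By \eqref{taylor}, \eqref{shift} and \eqref{size}, the last two terms are $O(\lambda^2+\kappa\epsilon^2)$.

We bound $D$ in two ways, using \eqref{shift}--\eqref{size}. Splitting $\bar\beta-\beta^\circ$ at $\beta^*$ gives
\begin{align*}
|D|&\le\|A_0^\top(\bar v-v^\circ)\|_\infty\|\bar\beta-\beta^*\|_1+K\|\bar v-v^\circ\|_2\|\beta^\circ-\beta^*\|_2\\
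&\lesssim\lambda^2+\cE(\hat\beta-\beta^*)+\kappa\epsilon^2 .
\end{align*}
Splitting $\bar v-v^\circ$ at $v^*$ gives
\begin{align*}
|D|&\le\|\bar v-v^*\|_1\|A_0(\bar\beta-\beta^\circ)\|_\infty+K\|v^\circ-v^*\|_2\|\bar\beta-\beta^\circ\|_2\\
&\lesssim\lambda^2+\cE(\hat v-v^*)+\kappa^2\epsilon^2+\kappa\epsilon(\lambda+\epsilon)\ \lesssim\ \lambda^2+\cE(\hat v-v^*)+\kappa\epsilon^2 .
\end{align*}
Thus $|b_n|\lesssim r_n$. Given $\cD$, the $\psi_i$ are i.i.d., and their $L^q$ norm is bounded by \eqref{lip}. Chebyshev's inequality in \eqref{decomp} proves (i).

\emph{Step 4: normality.}
Under the conditions of (ii), $(\kappa\epsilon)^2\le Kr_n=o_p(1)$. By \eqref{taylor}, \eqref{res} and \eqref{size},
\[
\|E_t(\bar\beta)\|_\infty\lesssim\lambda+\kappa\epsilon^2=o_p(1),\qquad\|A^\top\bar v-e_1\|_\infty\lesssim\lambda+\kappa\epsilon=o_p(1).
\]
So $\sigma_n^2:=\Var(\psi_i\mid\cD)\ge\mu^2$ with probability tending to one. Lyapunov's theorem, and the weak law for $\psi_i$ and $\psi_i^2$, hold uniformly over laws with bounded $q$th moment and variance at least $\mu^2$. Apply them conditionally on $\cD$. The first term of \eqref{decomp}, multiplied by $\sqrt{n/2}/\sigma_n$, is then asymptotically standard normal, and $\hat\sigma^2-\sigma_n^2=o_p(1)$. Since $\sqrt n\,b_n=o_p(1)$, (ii) follows.

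\emph{Step 5: the influence function.}
By \eqref{lip}, the conditional $L^2$ norm of $\psi_i-v^{*\top}h(Z_i,\beta^*)$ is at most of order $\|\bar v-v^*\|_2+\|\bar\beta-\beta^*\|_2$. Under the conditions of (iii) this is $o_p(1)$, which gives the claim about $\hat\sigma^2$. By Chebyshev's inequality, it also gives
\[
\tilde\theta-\theta^*=-\frac2n\sum_{i\in I_4}v^{*\top}h(Z_i,\beta^*)+o_p(n^{-1/2}).
\]
Averaging this with the same expansion for $\tilde\theta'$ proves (iii).
\end{proof}

\section{Proofs for the Pilot Estimators}

The next lemma combines iterative hard thresholding with an enlarged support \cite{JTK} and Lepski's method \cite{Lep}. Let $\Pi$ be the projection onto the ball $\mathcal B=\{x:\|x\|_2\le R\}$.

\begin{lemma}\label{lem:iht}
Let $F(x)=\E f(Z,x)\in\R^d$ be $K$-Lipschitz on $\mathcal B$. Suppose that, on $\mathcal B$,
\[
\{F(x)-F(x')\}^\top(x-x')\ge\mu\|x-x'\|_2^2\qquad\text{and}\qquad\max_j\E f_j(Z,x)^2\lesssim1 .
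\]
From $\lfloor n_0/2\rfloor$ observations one can compute in polynomial time a vector $\hat x\in\mathcal B$ with the following property, with probability at least $1-2d^{-2}$ for large $n$. For every integer $k\ge1$ and every $k$-sparse $x^\circ\in\mathcal B$ with $\|F(x^\circ)\|_2\le\sqrt k\lambda$, we have $\cE(\hat x-x^\circ)\lesssim k\lambda^2$.
\end{lemma}

\begin{proof}
Let $\eta=\mu/K^2$. The map $x\mapsto x-\eta F(x)$ is $\varrho_0$-Lipschitz on $\mathcal B$, with $\varrho_0=(1-\mu^2/K^2)^{1/2}$. Put $\varrho=(1+\varrho_0)/2$ and $N=\lceil\log\lambda/\log\varrho\rceil$. Take disjoint batches of sizes
\[
n_l=\lfloor(1-\varrho)\varrho^{N-l}n_0/2\rfloor,\qquad l=1,\dots,N.
\]
Their total is at most $n_0/2$. Since $\varrho^Nn_0\asymp\lambda n_0\to\infty$, we have $n_l\asymp\varrho^{N-l}n_0$.

For each power of two $m\le\lambda^{-2}$, set $x_0=0$ and $x_l=\Pi([x_{l-1}-\eta\hat F_l]_m)$. Here $\hat F_l$ is the average of $f(Z_i,x_{l-1})$ over batch $l$, clipped as in Lemma \ref{lem:clip}. Call the last iterate $x^{(m)}$. There are at most $d$ pairs $(m,l)$ for large $n$. So, with probability at least $1-2d^{-2}$, all of them satisfy
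\[
\|\hat F_l-F(x_{l-1})\|_\infty\lesssim\lambda\varrho^{-(N-l)/2}.
\]
The rest of the proof is deterministic.

Fix $k$ and $x^\circ$, and let $m>k$. For $y\in\R^d$, let $Q$ be the set of $m$ indices kept by $[y]_m$, and let $J$ be the support of $x^\circ$. Then $[y]_m-x^\circ=(y-x^\circ)_{Q\cup J}-y_{J\setminus Q}$. The set $J\setminus Q$ has at most $k$ elements and $Q\setminus J$ has at least $m-k$. Each entry of $y_{J\setminus Q}$ is no larger in modulus than any entry of $y_{Q\setminus J}=(y-x^\circ)_{Q\setminus J}$. Therefore
\[
\|[y]_m-x^\circ\|_2\le\Big(1+\sqrt{k/(m-k)}\Big)\|(y-x^\circ)_{Q\cup J}\|_2 .
\]
Choose $C_1\ge2$ so that the factor in parentheses is at most $\varrho/\varrho_0$ for $m\ge C_1k$. For $y=x_{l-1}-\eta\hat F_l$ we have
\[
\|(y-x^\circ)_{Q\cup J}\|_2\le\varrho_0\|x_{l-1}-x^\circ\|_2+\eta\|F(x^\circ)\|_2+\eta\sqrt{2m}\,\|\hat F_l-F(x_{l-1})\|_\infty .
\]
The projection $\Pi$ does not increase the distance to $x^\circ$. Hence, for $m\ge C_1k$,
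\[
\|x_l-x^\circ\|_2\le\varrho\|x_{l-1}-x^\circ\|_2+C\sqrt m\,\lambda\varrho^{-(N-l)/2}.
\]
Iterating and using $\varrho^N\le\lambda$ gives $\|x^{(m)}-x^\circ\|_2\le C_2\sqrt m\lambda$, where $C_2$ does not depend on $k$ or $x^\circ$.

Let $\hat x=x^{(\hat m)}$, where $\hat m$ is the smallest grid point $m$ with $\|x^{(m)}-x^{(m')}\|_2\le2C_2\sqrt{m'}\lambda$ for all grid points $m'\ge m$. If the grid contains some $m\in[C_1k,2C_1k]$, then $\hat m\le m$ and $\|\hat x-x^\circ\|_2\le3C_2\sqrt m\lambda$. Otherwise $k\gtrsim\lambda^{-2}\ge\hat m$, and $\|\hat x-x^\circ\|_2\le2R\lesssim\sqrt k\lambda$. In both cases $\hat x-x^\circ$ has $O(k)$ nonzero entries and norm $O(\sqrt k\lambda)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We use guide (ii) of Lemma \ref{lem:guide} in case (a) and guide (i) in case (b). It suffices to find pilots in $\mathcal B$ such that, with probability tending to one,
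\begin{equation}\label{pil}
\cE(\hat\beta-\beta^*)\lesssim s\lambda^2,\qquad\cE(\hat v-v^*)\lesssim(s_v+\kappa^2s)\lambda^2 .
\end{equation}
Indeed, Assumption \ref{a:pilot} then holds because $\kappa^2s\lambda^2\to0$. Also $r_n\lesssim\{\min(s,s_v)+\kappa s\}\lambda^2$, and both pilots are consistent if $\max(s,s_v)\lambda^2\to0$. So Theorem \ref{thm:main} gives all the claims.

Let $\beta^\dagger$ keep only the entries of $\beta^*$ of modulus above $\lambda$. Then
\begin{equation}\label{dagger}
\|\beta^\dagger\|_0\le s,\qquad\|\beta^*-\beta^\dagger\|_1\le s\lambda,\qquad\|\beta^*-\beta^\dagger\|_2^2\le s\lambda^2 .
\end{equation}
Define $v^\dagger$ in the same way. It satisfies \eqref{dagger} with $s_v$ in place of $s$.

\emph{Case (a).}
We follow the analysis of the Dantzig selector \cite{CT}. Solve \eqref{dantzig} on $I_1$ over $\mathcal B$, with $\lambda_1=\lambda_2=C\lambda$, and return $0$ if a program is infeasible. For large $C$, Bernstein's inequality shows that $\beta^*$ and $v^*$ are feasible with probability tending to one. As in the proof of Lemma \ref{lem:guide}, the sample Jacobian $\hat A$ on $I_1$ satisfies \eqref{close} with $A_0=A$. Consequently
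\[
(\mu/2)\|u\|_2\le\|[\hat Au]_{Lm}\|_2\le2K\|u\|_2\qquad\text{for $m\le\bar m$ and $m$-sparse }u .
\]

Let $\Delta=\hat\beta-\beta^*$. Feasibility gives $\|\hat A\Delta\|_\infty\le2C\lambda$. The inequality $\|\hat\beta\|_1\le\|\beta^*\|_1$ and \eqref{dagger} give
\begin{equation}\label{cone}
\|\Delta\|_1\le2\sqrt s\,\|\Delta\|_2+2s\lambda .
\end{equation}
For $m\le\bar m$, split $\Delta$ into blocks $\Delta^0,\Delta^1,\dots$ of $m$ entries, in decreasing order of modulus. Then $\sum_{j\ge1}\|\Delta^j\|_2\le\|\Delta\|_1/\sqrt m$, and so
\[
(\mu/2)\|\Delta^0\|_2\le\|[\hat A\Delta^0]_{Lm}\|_2\le2C\sqrt{Lm}\,\lambda+2K\|\Delta\|_1/\sqrt m .
\]
It follows that $\|\Delta\|_2\le C_3(\sqrt m\lambda+\|\Delta\|_1/\sqrt m)$ for a constant $C_3$.

Take $m=\lceil16C_3^2s\rceil$. If $m\le\bar m$, the last bound and \eqref{cone} give $\|\Delta\|_2\lesssim\sqrt s\lambda$. If $m>\bar m$, then $s\lambda^2\gtrsim1$, and the same conclusion follows from $\|\Delta\|_2\le2R$. Using \eqref{cone} again, $\cE(\Delta)\lesssim s\lambda^2$. The argument for $\hat v$ is identical, with $\hat A^\top$ in place of $\hat A$.

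\emph{Case (b).}
On one half of $I_1$, apply Lemma \ref{lem:iht} with $f=h$ and call the result $\hat\beta$. Its hypotheses follow from (b) and \eqref{lip}. Since $\|E_t(\beta^\dagger)\|_2\le K\sqrt s\lambda$, we may take $x^\circ=\beta^\dagger$ and $k=\lceil K^2s\rceil$. With \eqref{dagger}, this gives the first part of \eqref{pil}.

On the other half, apply the lemma conditionally on $\hat\beta$, with $f(z,x)=H(z,\hat\beta)^\top x-e_1$, and call the result $\hat v$. Here
\[
\|F(v^\dagger)\|_2\le K\|v^\dagger-v^*\|_2+\|(A_0-A)^\top v^*\|_2\lesssim(s_v+\kappa^2s)^{1/2}\lambda .
\]
Taking $x^\circ=v^\dagger$ and $k\asymp s_v+\kappa^2s$ gives the second part.
\end{proof}

\section{Proofs of the Lower Bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use Le Cam's method with a mixture over supports, as in \cite{CG}. Suppose that $\theta^*$ differs by at least $\delta$ between a law $P_0$ and every law in a finite family. Suppose also that $P_0^{\otimes n}$ is within total variation $1/2$ of a mixture of the $n$-fold products of that family. Then every estimator has error at least $\delta/2$, with probability at least $1/4$, under one of these laws.

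Put $\rho^2=\zeta\log d/(2n)$. Our families $\{P_J\}$ are indexed by the subsets $J\subset\{1,\dots,d-1\}$ of a fixed size $k<s$, so that $k\rho^2\le1/4$. Their likelihood ratios $\Lambda_J=dP_J/dP_0$ will satisfy
\begin{equation}\label{overlap}
\E_0\Lambda_J\Lambda_{J'}\le\exp(2\rho^2|J\cap J'|).
\end{equation}
Let $J,J'$ be independent and uniform, and let $t=e^{2n\rho^2}=d^\zeta$. The $\chi^2$ divergence of the uniform mixture from $P_0^{\otimes n}$ then satisfies
\[
1+\chi^2\le\E\,t^{|J\cap J'|}=\E\sum_{Q\subset J}(t-1)^{|Q|}1\{Q\subset J'\}\le\Big(1+\frac{kt}{d-1}\Big)^k\le\exp\Big(\frac{d^{1-\zeta}}{d-1}\Big)\to1 .
\]
So \eqref{overlap} implies the total variation condition for large $n$.

\emph{(i)}
Let $Z=(Z^0,Z^1,Z^2)\in\R\times\R^{d-1}\times\R^{d-1}$ be Gaussian with identity covariance and mean $(a_0,a_1,a_2)$, where each $a_l$ has norm at most $1/2$. Let $\varphi(\gamma)=\|\gamma\|_2^2/2$ if $\|\gamma\|_2\le1$, and $\varphi(\gamma)=\|\gamma\|_2-1/2$ otherwise. Its gradient is the projection onto the unit ball, which is $1$-Lipschitz. Define
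\[
h(Z,\beta)=\begin{pmatrix}\theta-Z^0+\gamma^\top Z^1-\kappa\varphi(\gamma)\\ \gamma-Z^2\end{pmatrix},
\quad\text{so that}\quad
E_T(\beta)=\begin{pmatrix}1&\{a_1-\kappa\nabla\varphi(\gamma)\}^\top\\0&I\end{pmatrix}.
\]
Assumption \ref{a:curv} holds. The off-diagonal block has norm at most $3/2$, so (b) and Assumption \ref{a:inv} hold with $\mu=1/4$, $L=1$ and $R=4$. Solving the equations gives
\[
\gamma^*=a_2,\qquad\theta^*=a_0-a_1^\top a_2+\kappa\|a_2\|_2^2/2,\qquad v^*=(1,\ \kappa a_2-a_1).
\]
The variables in Assumption \ref{a:mom} are Gaussian with bounded means and variances. Assumption \ref{a:var} holds because $\Var\{v^\top h(Z,\beta)\}\ge v_1^2$ and $(A^\top v)_1=v_1$.

Let $P_0$ have mean zero, so that $\beta^*=0$ and $v^*=e_1$. With $1_J$ the indicator vector of $J$, consider three families of alternatives.
\begin{itemize}
\item The single law with $a_0=1/(2\sqrt n)$ and $a_1=a_2=0$. Here $\theta^*=1/(2\sqrt n)$, and the total variation distance is $2\Phi(1/4)-1<1/2$.
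\item The laws with $a_0=0$, $a_1=a_2=\rho1_J$ and $k=\min(s,s_v)-1$. Here $\theta^*=-(1-\kappa/2)k\rho^2$.
\item The laws with $a_0=0$, $a_2=\rho1_J$, $a_1=\kappa a_2$ and $k=s-1$. Here $\theta^*=-\kappa k\rho^2/2$ and $v^*=e_1$.
\end{itemize}
All of these laws obey the sparsity constraints. In the last two families, $\E_0\Lambda_J\Lambda_{J'}$ is the exponential of the inner product of the two means, so \eqref{overlap} holds. The largest of the three separations is at least a constant multiple of $\delta_n$, which proves (i).

\emph{(ii)}
Let $\nu$ be the law on $\R^d$ of a fair sign followed by $d-1$ independent standard normal variables. For $\beta=(\theta,\gamma^\top)^\top$, put $r=\|\gamma\|_2^2$. Let $X$ have $\nu$-density
\[
\frac1{C_\beta\,\varsigma'(\beta^\top x)}=\frac{2+2\cosh(\beta^\top x)}{C_\beta},\qquad C_\beta=2+2e^{r/2}\cosh\theta,
\]
and let $\PP(Y=1\mid X)=\varsigma(\beta^\top X)$ with $Y\in\{0,1\}$. The Fisher information is $\E\,\varsigma'(\beta^\top X)XX^\top=I/C_\beta$. We will have $0\le\theta\le\log2$ and $r\le1/4$, so $4\le C_\beta\le5$ and $\|\beta\|_2\le1$. Given $X_1$, the remaining coordinates follow a mixture of $N(0,I)$ and $N(\pm\gamma,I)$. The design is therefore uniformly sub-Gaussian.

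Put $U=(2Y-1)X$. We have $\varsigma(t)/\varsigma'(t)=1+e^t$ and $\{1-\varsigma(t)\}/\varsigma'(t)=1+e^{-t}$, and $\nu$ is symmetric. It follows that $Y$ is a fair coin independent of $U$, and that $U$ has $\nu$-density $2(1+e^{\beta^\top u})/C_\beta$. In particular, $\PP(U_1=\pm1)$ is proportional to $1+e^{\pm\theta+r/2}$. Hence $\PP(U_1=1)=2/3$ exactly when
\[
e^\theta-2e^{-\theta}=e^{-r/2}.
\]
On $[0,\log2]$ the left side increases from $-1$ to $1$, with derivative at most $3$. So there is a unique solution $\theta(r)$ in this interval. It satisfies $\theta(0)=\log 2$ and
\[
\theta(0)-\theta(r)\ge(1-e^{-r/2})/3\ge r/12\qquad\text{for }r\le1/4 .
\]

Let $P_0$ correspond to $\beta=(\log2,0)$. Let $P_J$ correspond to $\beta=(\theta(r),\rho1_J)$, with $k=s-1$ and $r=k\rho^2$. The law of $(Y,U_1)$ is the same under all of them. Writing $U_{-1}$ for the other coordinates of $U$, we get
\[
\Lambda_J=1+\omega\,\big(e^{\rho1_J^\top U_{-1}-r/2}-1\big),\qquad\omega=\varsigma\{\theta(r)U_1+r/2\}\in(0,1).
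\]
Under $P_0$, the vector $U_{-1}$ is standard normal and independent of $U_1$. Thus
\[
\E_0\Lambda_J\Lambda_{J'}=1+(\E_0\omega^2)\big(e^{\rho^2|J\cap J'|}-1\big)\le e^{\rho^2|J\cap J'|},
\]
and \eqref{overlap} holds. The separation is at least $(s-1)\rho^2/12$, which proves (ii).
\end{proof}

\section{Proofs for the Examples}

\begin{proof}[Proof of Corollaries \ref{cor:iv}--\ref{cor:log}]
We check the hypotheses of Theorem \ref{thm:sparse}, decreasing $\mu$ and increasing $K$ and $R$ as needed. In every case Assumption \ref{a:mom} follows from the Cauchy--Schwarz inequality. For Assumption \ref{a:var}, note that $\|A^\top v-e_1\|_\infty\le1/2$ forces $\|v\|_2\ge1/(2K)$.

In Corollary \ref{cor:iv}, $\kappa=0$, and the two alternatives give (b) and (a) respectively. Moreover,
\[
\Var\{v^\top h(Z,\beta)\}\ge\E\{(v^\top W)^2\Var(Y\mid X,W)\}\gtrsim\|v\|_2^2 .
\]

In Corollaries \ref{cor:gm} and \ref{cor:lda}, $\kappa=0$ and $A$ is the covariance matrix, so (b) holds. In the former, $\|A\beta-e_j\|_\infty\le1/2$ forces $\|\beta\|_2\ge1/(2K)$, and the variance is at least of order $\|v\|_2^2\|\beta\|_2^2$. In the latter, $Y$ is independent of $(X,X')$, so the variance is at least $v^\top\Sigma v$.

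In Corollary \ref{cor:log}, $H=\varsigma'(X^\top\beta)XX^\top$. Since $|\varsigma''|\le1$, H\"older's inequality gives $\kappa\lesssim1$. For unit $x$, $\|\beta\|_2\le R$ and $t>0$,
\[
x^\top E_T(\beta)x\ge\varsigma'(t)\big\{\E(x^\top X)^2-\|x^\top X\|_{L^4}^2\,\PP(|X^\top\beta|>t)^{1/2}\big\}.
\]
For a large constant $t$ this is bounded away from zero, by a constant that depends on $R$. To avoid circularity with the convention $R\ge1/\mu$, run Lemma \ref{lem:iht} for $\hat\beta$ on a fixed ball containing $\beta^*$, choose $\mu$ for that ball, and take $\hat v=0$. The proof of that lemma does not use $R\ge1/\mu$. This gives the first part of \eqref{pil}, so $r_n\lesssim s\lambda^2$, and Theorem \ref{thm:main} applies with $B=I$. Finally, conditioning on $X$ gives $\Var\{v^\top h(Z,\beta)\}\ge v^\top Av\gtrsim\|v\|_2^2$.
\end{proof}

\end{document}
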